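\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Cass{\operatorname{C}}
\newcommand\Calt{\operatorname{C}^{\operatorname{alt}}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Mat{\operatorname{M}}
\newcommand\mychar{\operatorname{char}}
\newcommand\OO{\mathbb{O}}
\newcommand\pr[1]{\langle #1\rangle}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bg{\mathbf{g}}

\begin{document}

\title{The Alternative Clifford Algebra of an Arbitrary Quadratic Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the alternative Clifford algebra of any quadratic form is an extension of an algebra with central involution by a finite dimensional ideal. In characteristic zero the quotient is an algebra of $G_2$-covariants, and we compute the ideal in every dimension and every rank, including the zero form.
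\end{abstract}

\maketitle

\section{Introduction}

The Clifford algebra of a quadratic form keeps its dimension when the form degenerates. The alternative Clifford algebra may grow with each drop in the rank, and for the zero form it retains all the skew-symmetric elements of the free alternative algebra. We describe this algebra with no assumption of nondegeneracy.

Let $(V,\varphi)$ be a quadratic space of dimension $n$ over a field $F$. We denote by $r$ the rank of the bilinear form $\varphi(u,v)=\varphi(u+v)-\varphi(u)-\varphi(v)$, and by $W$ its radical. The {\bf alternative Clifford algebra} $\Calt(\varphi)$ is the universal unital alternative algebra generated by $V$ with the relations $v^2=\varphi(v)$. Its largest associative quotient is the Clifford algebra $\Cass(\varphi)$.

The definition is due to Musgrave \cite{Mu}, who asked whether the algebra is finite dimensional. Chapman and Vishne \cite{CV} proved that for a nondegenerate ternary form it is an octonion ring over a polynomial ring in one variable. Recently Chapman \cite{Ch}, using the coordinatization theorem of L\'opez Sol\'is and Shestakov \cite{LS}, treated the nondegenerate forms with $n\geq4$ in characteristic not $2$, and the forms with $r\geq 4$ in characteristic $2$. There $\Calt(\varphi)$ is the product of $\Cass(\varphi)$ and an octonion algebra over a commutative ring, and the second factor vanishes for $r\geq 8$.

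In general the product has to be replaced by an extension. Let $*$ be the involution of $\Calt(\varphi)$ which negates $V$. Let $K(\varphi)$ be the smallest ideal modulo which all the traces $a+a^*$ and norms $aa^*$ are central, and put $O(\varphi)=\Calt(\varphi)/K(\varphi)$. Let $\OO$ be the split octonion algebra, $\OO_0$ its trace zero part, and $X_\varphi$ the scheme of linear maps $\iota\colon V\to\OO_0$ with $\iota(v)^2=\varphi(v)$. The {\bf algebra of covariants} is
$$\Cov(\varphi)=(F[X_\varphi]\otimes\OO)^{G_2}.$$
In characteristic zero, once a complement to $W$ is chosen, $\GL(W)$ acts on all of these algebras. We write $\Lambda^k$ and $S_\lambda$ for the exterior powers and Schur functors of $W$, and set $E_s=\bigoplus_{k=1}^s S_{(2^k,1^{s-k})}$.

\begin{thm}\label{Main}
For every quadratic form $\varphi$ over every field, $K(\varphi)$ is finite dimensional. If $\mychar F=0$, then $O(\varphi)\cong\Cov(\varphi)$, and $K(\varphi)$ is the following $\GL(W)$-module.
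\begin{enumerate}
\item For $r\geq4$ it is $\Cass(\varphi)$, and is a direct factor of $\Calt(\varphi)$.
\item For $r=2,3$ it is $2^r\bigl(E_{4-r}\oplus\bigoplus_{k\geq 4-r}\Lambda^k\bigr)$.
\item For $r=1$ it is $2E_3\oplus2\Lambda^3\oplus6\Lambda^4\oplus\bigoplus_{k\geq5}8\Lambda^k$.
\item For $r=0$ it is
$$E_4\oplus\bigoplus_{j\geq4}2S_{(2,1^j)}\oplus\Lambda^4\oplus3\Lambda^5\oplus5\Lambda^6\oplus8\Lambda^7\oplus\bigoplus_{k\geq8}d_k\Lambda^k,$$
where $d_k=2k-5$ if $k\equiv0,3\pmod4$ and $d_k=2k-6$ otherwise.
\end{enumerate}
\end{thm}

For example, when $n=4$ the ideal has dimension $16$ in every rank. When $n=5$ its dimension is $32,48,72,104,142$ for $r\geq4$ and $r=3,2,1,0$, respectively. Case~(1) is essentially Chapman's theorem, and the numbers $d_k$ come from the work of Shestakov and Zhukavets \cite{SZ}.

Finiteness is proved in Section~\ref{sec:disc}, by means of the alternative discriminant of \cite{CV}. Section~\ref{sec:two} gives the multiplication table and the dimension of $K(\varphi)$ for $r\geq2$ in every characteristic, and with them an answer to Musgrave's question for all forms:

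\begin{cor}\label{fd}
Let $n\geq3$, over any field. If $r\geq8$ then $\Calt(\varphi)=\Cass(\varphi)$. Otherwise $\Calt(\varphi)$ is nonassociative and infinite dimensional.
\end{cor}

Covariants are discussed in Section~\ref{sec:cov}. Forms of rank one and zero provide no quaternion subalgebra, so the coordinatization theorem does not apply to them; they occupy Sections~\ref{sec:one} and~\ref{sec:zero}. For these two ranks we do not compute the dimension of $K(\varphi)$ in positive characteristic.

\section{Background}

We collect the identities and the facts from representation theory which are used below.

\subsection{Alternative rings}

See \cite[Chapters 2 and 7]{ZSSS}. We write $a\circ b=ab+ba$, and put $T_a=L_a+R_a$, $D_a=L_a-R_a$ and $E_{a,b}=(a,b,\cdot)=[L_a,R_b]$. Since $L_{ab}=L_aL_b+E_{a,b}$ and $R_{ab}=R_bR_a-E_{a,b}$, the multiplication algebra is generated by multiplications by generators. The same formulas give
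\begin{equation}\label{ops}
\begin{gathered}
T_{[a,b]}=[D_a,T_b],\qquad 2D_{[a,b]}=3[T_a,T_b]-[D_a,D_b],\\
4E_{a,b}=[T_a,T_b]-[D_a,D_b].
\end{gathered}
\end{equation}
We have $a\circ(a,b,c)=(a^2,b,c)=(a,a\circ b,c)$. So when $v^2$ is a scalar,
\begin{equation}\label{TD}
T_vD_v=D_vT_v=0,\qquad T_vE_{v,b}=E_{v,b}T_v=0.
\end{equation}
The Kleinfeld function alternates in its four arguments, and has two expressions:
\begin{equation}\label{Kl}
f(a,b,c,d)=(ab,c,d)-b(a,c,d)-(b,c,d)a=([a,b],c,d)+([c,d],a,b).
\end{equation}
If $h$ is in the nucleus then so is $[h,a]$. In this case $h(a,b,c)=(ha,b,c)=(ah,b,c)=(a,b,c)h$, and
\begin{equation}\label{nuc}
[h,a](b,c,d)\ \text{ alternates in }a,b,c,d.
\end{equation}
An element which commutes and associates with a set of generators is central \cite[Chapter 13, Lemma 16]{ZSSS}.

\subsection{Peirce decomposition}

Let $e_1+e_2=1$ be idempotents of an alternative algebra $A$, and put $P=A_{12}$, $M=A_{21}$. The components multiply like matrices, except for the alternating products $PP\subseteq M$ and $MM\subseteq P$. Interchanging $e_1$ and $e_2$ turns every statement into its {\bf dual}.

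An associator of homogeneous elements vanishes unless two entries are in $P$, two are in $M$, or all three are in the same $A_{ii}$. In the first two cases, its alternation is equivalent to the following conditions and their duals, where $a\in A_{11}$, $b\in A_{22}$, $m\in M$ and $p,p',p''\in P$:
\begin{gather}
(ap)p'=p(ap')=(pp')a,\qquad (pb)p'=p(p'b)=b(pp'),\label{P1}\\
(pp')m=p(mp')-(pm)p',\label{P2}\\
p(p'p'')\text{ and }(pp')p''\text{ alternate.}\label{P3}
\end{gather}
It follows that $p(p'p'')$ commutes with $A_{11}$ and $(pp')p''$ with $A_{22}$. Put $\pr{p,m}=pm+mp$. For $d\in A_{11}+A_{22}$, \eqref{P1} and flexibility give
\begin{gather}
(d,p,p')=[d,p]p'=p[d,p']=-[d,pp'],\label{P4}\\
[\pr{p,m},p]=[\pr{p,m},m]=0.\label{P5}
\end{gather}
Suppose $A$ is generated by the $e_i$ and by subspaces $X\subseteq P$, $Y\subseteq M$. Then $A_{11}=Fe_1+PM$ is associative, and by \eqref{P1} and \eqref{P2},
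\begin{equation}\label{span}
P=A_{11}(X+YY)A_{22}.
\end{equation}

\subsection{Types}

Let $\mychar F=0$. A submodule isomorphic to $S_\lambda$ is said to have {\bf type}~$\lambda$, and the types $(1^k)$ are called {\bf alternating}. Our algebras are polynomial functors of $W$, so the multiplicity of a type may be computed in any dimension which is at least its number of rows. We need two consequences of Pieri's rule.

\begin{rem}\label{Cartan}
The quotient of $\Lambda(W)\otimes\Lambda^s$ by the $\Lambda(W)$-submodule generated by $\Lambda^{s+1}\subseteq W\otimes\Lambda^s$ is $\Lambda^s\oplus E_s$.
\end{rem}

\begin{rem}\label{boxes}
Let $\lambda$ be obtained from $\mu$ by adding two boxes, in different rows and different columns. Then $S_\lambda$ occurs twice in $W\otimes W\otimes S_\mu$, once for each order of adding the boxes. By Young's orthogonal form, the flip of the first two factors preserves neither copy. Hence an equivariant map which is skew in these factors and kills one copy must kill both.
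\end{rem}

\section{The alternative discriminant}\label{sec:disc}

Let $A=\Calt(\varphi)$, over any field. A three-dimensional subspace of $V$ has a basis $u,v,w$ with $w$ orthogonal to $u$ and $v$. Following \cite{CV}, put
$$\delta=u\circ(vw)-\varphi(v,w)u=u(vw)-(wv)u,\qquad z=(u,v,w)=[uv,w].$$
The expression defining $\delta$ alternates \cite[Proposition 3.1]{CV}. So by \eqref{TD},
\begin{equation}\label{delta}
[\delta,s]=0\quad\text{and}\quad(\delta,s,A)=0\qquad\text{for }s=u,v,w.
\end{equation}

\begin{prop}\label{ternary}
Let $n=3$. Then $A$ is free of rank $8$ over the central polynomial ring $F[\delta]$, and $K(\varphi)=0$. Moreover $z^2-\delta^2\in F$, and $A[z^{-2}]$ is an octonion algebra over $F[\delta,z^{-2}]$.
\end{prop}
\begin{proof}
The element $\delta$ is central by \eqref{delta}. The operators $L_s$ satisfy the Clifford relations, so they preserve the span of $1,u,v,w,uv,uw,vw,u(vw)$. These words have scalar norms and traces, except that the trace of the last one is $\delta$. Their span over $F[\delta]$ is therefore stable under $*$, hence under the $R_s$, and is all of $A$. This also gives $K(\varphi)=0$.

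The argument applies over the polynomial ring in the indeterminates $\varphi(u)$, $\varphi(v)$, $\varphi(w)$, $\varphi(u,v)$. Over its field of fractions, \cite[Theorem 4.2]{CV} and its proof show that $\delta$ is transcendental, the rank is $8$, and $z^2=\delta^2+(4\varphi(u)\varphi(v)-\varphi(u,v)^2)\varphi(w)$. So the eight words are a basis over the polynomial ring, and both the basis and the formula specialize.

Finally, a geometric fiber of $A[z^{-2}]$ is $8$-dimensional and has an invertible associator. It has a nonassociative simple quotient, and is thus an octonion algebra.
\end{proof}

\begin{lem}\label{central}
For any $n$, let $B$ be the subalgebra generated by $u,v,w$. Then $[B,B]$ annihilates $(\delta,A,A)$ on both sides, $z$ annihilates $[\delta,A]$ on both sides, and $z^4$ is central in $A$.
\end{lem}
\begin{proof}
By \eqref{delta} and \eqref{Kl}, $f(\delta,s,A,A)=0$ for $s=u,v,w$. Induction on words, using the first expression for $f$, gives $(\delta,B,A)=0$. Hence $f(\delta,B,A,A)=0$.

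Let $a,a'\in B$, fix $y'\in A$, and put $\Phi(y)=(y,\delta,y')$. By \eqref{Kl}, $\Phi(ay)=\Phi(y)a$ and $\Phi(ya)=a\Phi(y)$. Thus $(\delta,A,A)$ is a $B$-bimodule. Applying $\Phi$ to $(a,a',y)+(a,y,a')=0$ gives $\Phi(y)[a,a']=0$, and the involution gives the other side.

The space $[\delta,A]$ is a $B$-bimodule as well. The Teichm\"uller identity gives $(\delta y,a,a')=\delta(y,a,a')$, and \eqref{Kl} gives $(y\delta,a,a')=\delta(y,a,a')$. So this bimodule is associative, and $z$ annihilates it.

Now $[z^2,y]=\delta\circ[\delta,y]$ and $(z^2,y,y')=\delta\circ(\delta,y,y')$ lie in the two bimodules, and $z$ annihilates both. Therefore $[z^4,y]=z^2\circ[z^2,y]=0$, and likewise $(z^4,y,y')=0$.
\end{proof}

Central elements of this shape are familiar from the free alternative algebra, see \cite[Chapter 7]{ZSSS}. We now prove the first assertion of Theorem~\ref{Main}.

\begin{thm}\label{finite}
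The algebra $\Calt(\varphi)$ is a finite module over a finitely generated central subalgebra, and $K(\varphi)$ is finite dimensional.
\end{thm}
\begin{proof}
We may assume that $n\geq3$ and $F$ is algebraically closed. First let $\varphi=0$, and factor out the elements $z^4=\delta^4$ of all three-dimensional subspaces. We claim that the augmentation ideal of the quotient is nilpotent. Otherwise it has a prime quotient with no nonzero locally nilpotent ideals, which is associative or an octonion ring \cite[Chapters 8 and 9]{ZSSS}. In an associative quotient $V$ generates a nilpotent algebra. In an octonion algebra $V$ spans a totally singular space of trace zero elements, whose dimension is at most $3$. So three elements of $V$ generate, and by Proposition~\ref{ternary} they too generate a nilpotent algebra. This proves the claim.

The elements $\delta^4$ have the same degree, so finitely many of them span the rest, and $\Calt(0)$ is a finite module over the ring they generate. For any $\varphi$, the associated graded algebra of $A$ is a quotient of $\Calt(0)$. Hence $A$ is a finite module over the ring generated by the corresponding elements $z^4$. It remains to show that $K(\varphi)$ vanishes when any one of them is inverted.

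By Lemma~\ref{central}, $\delta$ is central in $A[z^{-4}]$. A faithfully flat extension of $F[\delta,z^{-2}]$ splits the octonion algebra of Proposition~\ref{ternary}. After this extension $A[z^{-4}]$, if nonzero, contains $\OO$ with the same unit. By Kaplansky's theorem \cite{Ka} it is $\OO\otimes Z$ with $Z$ commutative and associative. Here $1,u$ are part of a basis, $u$ has trace zero, and $u\circ s\in F$ for all $s\in V$. So every $s\in V$ has trace zero. Thus $*$ is the standard involution, whose traces and norms are central.
\end{proof}

\section{Forms of rank at least two}\label{sec:two}

By \cite[Theorem 5.1]{LS}, the alternative algebras containing $\Mat_2(F)$ with the same unit are exactly the algebras $\Mat_2(B)\oplus N^2$ of the following kind. The algebra $B$ is associative, and $N$ is a $B$-module annihilated by $[B,B]$. There is an alternating $B$-bilinear form $\{\cdot,\cdot\}$ on $N$, with central values, satisfying
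\begin{equation}\label{Pl}
\{\xi,\xi'\}\xi''+\{\xi',\xi''\}\xi+\{\xi'',\xi\}\xi'=0.
\end{equation}
With $\bar Y$ the adjugate of $Y$, the product of $X+(x,y)$ and $Y+(x',y')$ is
$$XY+\begin{pmatrix}-\{x,y'\}&-\{y,y'\}\\ \{x,x'\}&\{y,x'\}\end{pmatrix}+(x',y')X+(x,y)\bar Y.$$

Let $F$ be algebraically closed and $r\geq2$, and write $V$ as the orthogonal sum of a hyperbolic plane and a space $U$. Denote by $x_u,y_u$ the two copies of $u\in U$ in $U\oplus U$. Let $R$ be the commutative algebra generated by alternating bilinear symbols $\{\xi,\xi'\}$ on $U\oplus U$, modulo the Pl\"ucker relations, and let $R_+$ be the ideal which the symbols generate. Let $C$ be the associative Clifford algebra over $R$ of the form
$$Q(u)=\varphi(u)+\{x_u,y_u\},$$
with generators $b_u$, and let $J$ be its commutator ideal. Put $B=C/R_+J$ and $Z=C/J$, and let $N$ be $Z\otimes(U\oplus U)$ modulo \eqref{Pl}. The symbols define a form on $N$ with values in the center of $B$.

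\begin{thm}\label{two}
We have $\Calt(\varphi)\cong\Mat_2(B)\oplus N^2$, with $K(\varphi)=\Mat_2(J/R_+J)$ and $O(\varphi)=\Mat_2(Z)\oplus N^2$.
\end{thm}
\begin{proof}
We translate the relations as in \cite[Section 2]{Ch}. The hyperbolic plane is spanned by matrix units $e_{12},e_{21}$. An element anticommutes with them exactly when it has the form $\operatorname{diag}(b,-b)+(x,y)$, and its square is then $b^2-\{x,y\}$. So a representation of the Clifford relations amounts to coordinates $b_u,x_u,y_u$, linear in $u$, with $b_u^2=Q(u)$. In any such representation the commutators annihilate the values of the form. Hence $(B,N)$ is the universal choice.

The involution $X+(x,y)\mapsto\bar X-(x,y)$ of $\Mat_2(Z)\oplus N^2$ negates $V$, and its traces and norms are central. Conversely, $b_u$ is the trace of $e_{11}u$, so the image of $J$ lies in $K(\varphi)$.
\end{proof}

\begin{cor}\label{twoK}
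Let $F$ be any field.
\begin{enumerate}
\item If $r\geq4$ then $\Calt(\varphi)=\Cass(\varphi)\times O(\varphi)$.
\item If $r=2,3$ and $\mychar F\neq2$, the dimension of $K(\varphi)$ is given by Theorem~\ref{Main}(2). In characteristic zero, so is its module structure.
\item If $r=2$ and $\mychar F=2$ then $\dim K(\varphi)=2^n\binom{n-2}{2}$.
\end{enumerate}
\end{cor}
\begin{proof}
We may extend scalars. If $r\geq4$, the algebra $C/R_+C=\Cass(\varphi|_U)$ has an invertible commutator. So $J+R_+C=C$ and $B=\Cass(\varphi|_U)\times Z$, which proves (1).

In case (3), $J$ is generated by the scalars $[b_u,b_{u'}]=\{x_u,y_{u'}\}+\{x_{u'},y_u\}$. They span a copy of $\Lambda^2U$ in $R_+/R_+^2$. Since $C$ is free over $R$, we get $J/R_+J\cong\Lambda^2U\otimes\Cass(\varphi|_U)$.

In case (2), identify $C$ with $\Lambda(U)\otimes R$. Its ideals are the submodules stable under exterior multiplication and contraction by $U$. Hence
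$$J=(\Lambda^{\geq2}U\otimes R)\oplus J_1\oplus J_0,$$
where $J_1\subseteq U\otimes R$ is generated by the elements $Q(u,u')u''-Q(u,u'')u'$, and $J_0\subseteq R$ by the $2\times2$ minors of $Q$.

If $r=2$ then $U=W$, and each $J_i$ is generated in one degree. The coefficients of $Q$ satisfy no linear or quadratic relation, because $Q$ specializes to every sum of two squares. So $J_1/R_+J_1$ is the kernel $S_{(2,1)}$ of $S^2W\otimes W\to S^3W$, and $J_0/R_+J_0$ is the kernel $S_{(2,2)}$ of $S^2S^2W\to S^4W$.

If $r=3$ then $U=Fe\perp W$. Localize at $R_+$ and split off $e$, leaving a form $Q'$ on $W$ which agrees with $Q$ modulo $R_+^2$. Now $J_0$ is generated by the coefficients of $Q'$, which are independent modulo $R_+^2$, and $J_1=(W\otimes R)\oplus J_0e$. Thus $J/R_+J\cong\Lambda^{\geq2}U\oplus W\oplus2S^2W\cong2(\Lambda^{\geq1}W\oplus S^2W)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fd}]
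Let $F$ be algebraically closed. If $r\leq3$ then $(V,\varphi)$ has a ternary quotient, and Proposition~\ref{ternary} applies. Let $r\geq4$. As in \cite{Ch}, the points of $Z$ come from the maps $u\mapsto(b_u,x_u,y_u)\in F\oplus F^2\oplus F^2$ with $b_u^2-\det(x_u,y_u)=\varphi(u)$. Such a map exists exactly when $r-2\leq5$. So $Z=0$ for $r\geq8$. For $r\leq7$, choose $u$ with $\varphi(u)=1$ in a hyperbolic plane of $U$. Composing with isometries of the five-dimensional space gives $b_u$ every value, so $Z$ is infinite dimensional. Also $\{x_u,y_u\}\neq0$, so $N\neq0$ and the algebra is not associative.
\end{proof}

\section{Octonion covariants}\label{sec:cov}

From now on $\mychar F=0$, and we may assume that $F$ is algebraically closed. The natural map $\Calt(\varphi)\to\Cov(\varphi)$ kills $K(\varphi)$. A covariant is the same as an invariant which is linear in one more octonion, and the $G_2$-invariants of several octonions are generated by traces of products \cite{Sc}. So the map is onto.

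If $\varphi\neq0$, choose $e\in V$ with $e^2=1$, and put $e_1=(1+e)/2$. Every $w\in e^\perp$ is $x_w+y_w$ with $x_w\in P$ and $y_w\in M$. The relations become $x_wy_w=\varphi(w)e_1$ and $y_wx_w=\varphi(w)e_2$. We write $[p_1,p_2,p_3]=\pr{p_1,p_2p_3}$, and dually.

\begin{rem}\label{Zorn}
The elements $\pr{x,y}$, $[x,x',x'']$ and $[y,y',y'']$, formed from generators, are traces. In a quotient where they are central, \eqref{P2} shows that the algebra is spanned over the ring they generate by the elements $e_i,x,y,xx',yy'$. These have scalar traces and norms, so $K(\varphi)$ vanishes in such a quotient.
\end{rem}

\begin{prop}\label{cov}
If $\varphi\neq0$ then $O(\varphi)\cong\Cov(\varphi)$.
\end{prop}
\begin{proof}
The group $G_2$ is transitive on the elements of $\OO_0$ of square $1$, with stabilizer $\SL_3$. So $\Cov(\varphi)$ consists of the $\SL_3$-covariants, with values in Zorn matrices, of vectors $x_w$ and covectors $y_w$ subject to $\pr{x_w,y_w}=\varphi(w)$. By Remark~\ref{Zorn}, it suffices to verify in $O(\varphi)$ the relations among the $\SL_3$-covariants.

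In $O(\varphi)$ we have $(p_1p_2)m=\pr{p_2,m}p_1-\pr{p_1,m}p_2$. Expanding $(p_1p_2)\circ(p_3p_4)=0$, and expanding $((p_1p_2)m)p_3$ in two ways, we obtain
\begin{gather}
\textstyle\sum_i(-1)^i[p_1,\dots,\widehat{p_i},\dots,p_4]\,p_i=0,\label{W1}\\
[p_1,p_2,p_3]\,m=\pr{p_1,m}p_2p_3+\pr{p_2,m}p_3p_1+\pr{p_3,m}p_1p_2.\label{W2}
\end{gather}
By \cite[Chapter II]{We}, the invariants are generated by pairings and determinants, with the following relations. The alternation over four vectors of a determinant times a pairing, or times another determinant, is zero; the same holds for covectors; and a determinant of vectors times a determinant of covectors is the determinant of the pairings.

A vector valued covariant is an invariant linear in one more covector $m_0$, where $\pr{p,m_0}$ stands for $p$ and $[m_1,m_2,m_0]$ for $m_1m_2$. The relations involving $m_0$ are then \eqref{W1}, the dual of \eqref{W2}, and the products of \eqref{W2} and of the dual of \eqref{W1} by an element of $M$. Pairing these with $M$ gives the relations among invariants. Covector valued covariants are treated dually.
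\end{proof}

\begin{lem}\label{sixteen}
If $n=4$, the kernel of $\Calt(\varphi)\to\Cov(\varphi)$ has dimension at least $16$.
\end{lem}
\begin{proof}
Let $S$ be the coordinate ring of the space of forms on $V$. A point of $X_0$ maps $V$ into one of the $3$-dimensional isotropic subspaces of $\OO_0$, which form a $6$-dimensional family. So $\dim X_0\leq18=28-10$, and $F[\operatorname{Hom}(V,\OO_0)]$ is flat over $S$. Hence so is the algebra of covariants of the generic form over $S$. The kernel for $\varphi$ is therefore a fiber of the kernel for the generic form. By Corollary~\ref{twoK}(1), the image of the latter kernel in the Clifford algebra over $S$ is a finite module of rank $16$. All of its fibers have dimension at least $16$.
\end{proof}

\section{Forms of rank one}\label{sec:one}

Let $V=Fe\perp W$, $A=\Calt(\varphi)$ and $K=K(\varphi)$. Numerical subscripts refer to vectors $w_1,w_2,\ldots$ of $W$. Put $n_{12}=\pr{x_1,y_2}$ and $c_{123}=[x_1,x_2,x_3]$, and
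\begin{gather*}
\eta_{123}=[n_{12},x_3],\qquad g_{1234}=[c_{123},x_4],\\
\gamma_{1234}=[c_{123},y_4]=\eta_{142}x_3,\qquad \hat g_{12345}=[c_{123},y_4y_5]=-\gamma_{1234}y_5.
\end{gather*}
The equalities follow from \eqref{P4} and \eqref{P5}. Together with $x_wy_w=y_wx_w=0$, the same identities show that all of these maps alternate. Duals are marked by a prime. By \eqref{P4}, the elements $n,c,c'$ are central modulo $\eta,\eta',g,g'$. So the latter generate $K$, by Remark~\ref{Zorn}.

Call an equivariant alternating map $h$ {\bf pure} if $v\,h(v,\ldots)=h(v,\ldots)\,v=0$ for all $v\in W$.

\begin{lem}\label{pure}
In an equivariant quotient of $A$, the ideal generated by a pure map $h$ with nuclear values has only alternating types.
\end{lem}
\begin{proof}
Fix $v\in W$, and let $\mathcal N$ be the space of nuclear elements annihilated by $v$ on both sides. Since $v$ anticommutes with $V$, we have $[\mathcal N,V]\subseteq\mathcal N$. For $k\in\mathcal N$ and $s\in V$ we have $k(bs)=(kb)s$ and $k(sb)=s(kb)+[k,s]b$. By induction $\mathcal N$ annihilates the ideal generated by $v$, and by symmetry it does so on both sides. The ideal generated by $h$ is spanned by the products $aha'$. Such a product thus vanishes whenever a variable of $h$ is repeated.
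\end{proof}

\begin{prop}\label{oneE}
The nonalternating part of $K$ is $2E_3$.
\end{prop}
\begin{proof}
{\it Step 1.} For $p_i\in P$, the element $[[p_1,p_2,p_3],p_4]$ alternates by \eqref{P5}. Its product with $p_5$ is $-[\pr{p_1,p_2p_3},p_4p_5]$, which therefore alternates in all five arguments. By \eqref{P5} it also changes sign under the even permutation $(24)(35)$, so it is zero. An element of $P$ which annihilates $P$ is nuclear. Hence $g$ and $\hat g$ annihilate $P$ and are nuclear.

By \eqref{P3}, $x_v$ annihilates $\gamma(v,\ldots)$ and $y_v$ annihilates $\hat g(v,\ldots)$, on both sides. Since $x_vy_v=y_vx_v=0$, we also have
$$[c_{123},x_v]y_v=-x_v[c_{123},y_v]=0,\qquad y_v[c_{123},x_v]=-[c_{123},y_v]x_v=0.$$
So $g$ and $\hat g$ are pure. Let $K_2$ be the ideal generated by them and their duals. As $c_{123}$ commutes with the $A_{ii}$, \eqref{span} gives $\gamma M\subseteq[c_{123},P]\subseteq K_2$. Thus $\gamma$ is nuclear and pure modulo $K_2$. By two applications of Lemma~\ref{pure}, the ideal $K_1$ generated by $K_2,\gamma,\gamma'$ has only alternating types. We now work modulo $K_1$.

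{\it Step 2.} The associator $(n_{12},p,p')=[n_{12},p]p'$ vanishes when $p$ and $p'$ are generators $x$ or products $yy'$, because $\eta x=\pm\gamma$ and $[n_{12},yy']=\pm\gamma'$. By \eqref{P1} and \eqref{span} it always vanishes, and so does its dual. So $n=n_{12}$ is nuclear.

We claim that $[n,a](b,c,d)=0$. By \eqref{nuc} this holds if one argument is $e_1$ or $e_2$. Since $pp'=(e_1,p,p')$, the element $[n,a]$ annihilates $PP$, and dually $MM$. For homogeneous arguments this proves the claim, unless all four are in $P$ or all four are in $M$. In that case $[n,a](b,c,d)=([n,a](bc))d=0$. It follows that $K/K_1$ is a nuclear ideal, and hence an associative $\Cass(\varphi)$-bimodule. It is generated by $\alpha_{123}=[n_{12},w_3]=\eta_{123}+\eta'_{123}$.

{\it Step 3.} By \eqref{TD}, $\beta=T_4\alpha_{123}$ alternates, and so does $D_5\beta$. The alternation of $D_4\alpha_{123}$ is a multiple of that of
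$$[n_{12},[w_3,w_4]]=2[x_1y_2,x_3y_4]-2[y_1x_2,y_3x_4],$$
which is zero. On an associative bimodule $T_5T_4=-D_4D_5$. So $T_5\beta$ alternates in $1,2,3,4$ and has zero alternation in $1,2,3,5$. Its total alternation then vanishes, and the difference of the two alternations gives $T_5\beta=0$. Thus $\beta$ is pure, and by Lemma~\ref{pure} we may factor it out.

Now $\alpha$ anticommutes with $V$, and the alternation of $w_4\alpha_{123}$ is zero. What remains of $K$ is $\Cass(\varphi)\alpha$, a quotient of $2(\Lambda^3\oplus E_3)$ by Remark~\ref{Cartan}. When $\dim W=3$ this module has dimension $16$, and the ideals factored out are zero. Proposition~\ref{cov} and Lemma~\ref{sixteen} show that all of it occurs.
\end{proof}

Alternating types are counted by passing to superalgebras, as in \cite{SZ}. The lower bound will come from the following example, an extension of the matrix superalgebra $\Mat_{1|1}$ (compare \cite{Pi}). Take the free supercommutative ring on an even element $\tau$ and odd elements $\xi,\xi'$. Let $\mathcal S$ be the superalgebra over this ring whose basis consists of orthogonal idempotents $e_1,e_2$ and odd elements $\ba\in\mathcal S_{12}$, $\bb\in\mathcal S_{21}$, with
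\begin{equation}\label{model}
\ba\bb=(\tau+\tfrac12\xi\xi')e_1,\quad \bb\ba=(\tau-\tfrac12\xi\xi')e_2,\quad \ba^2=\xi\bb,\quad \bb^2=\xi'\ba.
\end{equation}
The super forms of \eqref{P1} and \eqref{P3} are automatic. That of \eqref{P2} reads $\ba^2\bb=(\ba\bb)\ba-\ba(\bb\ba)$, and it holds along with its dual. So $\mathcal S$ is alternative. Let $\zeta_i$ be Grassmann generators, indexed by a basis $w_i$ of $W$. Then $x_i\mapsto\zeta_i\otimes\ba$, $y_i\mapsto\zeta_i\otimes\bb$ maps $A$ to the Grassmann envelope of $\mathcal S$.

\begin{prop}\label{oneL}
The multiplicity of $\Lambda^k$ in $K$ is $0$ for $k\leq2$, $2$ for $k=3$, $6$ for $k=4$, and $8$ for $k\geq5$.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the superalgebra generated by $e_1$, $e_2$, $\ba=\sum\zeta_i\otimes x_i$ and $\bb=\sum\zeta_i\otimes y_i$. Let $\sigma$ and $\sigma'$ be the operators by which $\ba\bb$ and $\bb\ba$ act on $\mathcal B_{12}\oplus\mathcal B_{21}$, and put $\mu=\sigma-\sigma'$, $\nu=\sigma+\sigma'$. By \eqref{P2} and induction on the degree, $\mathcal B_{11}$ is spanned by the powers of $\ba\bb$ and by elements $p(p'p'')$, $(mm')m''$. So $\ba\bb$ is central in $\mathcal B_{11}$, and dually. It then follows from \eqref{P1} and \eqref{P2} that $\sigma$ and $\sigma'$ may be moved between the off-diagonal factors of a product, and pulled out of an off-diagonal product.

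Put $\bg=(\ba\ba^2)\ba$. From \eqref{P2}, its dual, and $\ba^2\ba^2=0$, we get
$$\ba^2\bb=\mu\ba,\quad(\ba^2\ba)\bb=(2\sigma-\sigma')\ba^2,\quad\bb(\ba\ba^2)=(2\sigma'-\sigma)\ba^2,\quad\ba(\ba^2\ba)=\bg.$$
By \eqref{P3}, $(\mu\ba)\ba^2=(\ba^2\bb)\ba^2=0$, and similarly $\ba^2(\mu\ba)=0$. Multiplying by $\ba$, by $\bb$, and by $\bb$ once more, we find
$$\mu\bg=0,\qquad\mu\sigma\ba^2=\mu\sigma'\ba^2=0,\qquad\mu^2\nu\ba=0.$$
Also $\bg\bb=\ba(\sigma\ba^2)$ and $\bb\bg=(\sigma\ba^2)\ba$, while $\bg\ba=0$ by Step 1 above.

The multiplicity we seek is the dimension, in degree $k$, of the ideal generated by the alternations of $\eta,g$ and their duals. These alternations are $\nu\ba$, $2\bg$ and their duals. By the formulas above, the ideal is spanned by
$$\nu^j\ba,\quad\nu^j\bb^2,\quad\nu^{j-1}\bg,\quad(\nu^j\ba)\bb,\quad\mu\nu^j\ba,\quad\ba(\nu^j\ba^2),\quad(\nu^j\bb^2)\bb,\quad(\mu\nu^j\ba)\bb$$
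for $j\geq1$, and their duals. For $j=1$ the degrees are $3,4,4,4,5,5,5,6$, and $\nu$ has degree $2$. In $\mathcal S$ we have $\nu=2\tau$, $\mu=\xi\xi'$ and $\bg=-\tau\xi\ba$, so these elements are linearly independent.
\end{proof}

Propositions~\ref{cov}, \ref{oneE} and \ref{oneL} prove Theorem~\ref{Main} for $r=1$.

\section{The zero form}\label{sec:zero}

Let $A=\Calt(0)$, so that $W=V$. In addition to \eqref{TD}, for $v,w\in V$ we have
\begin{equation}\label{zero}
T_v^2+D_v^2=0,\qquad T_vT_wT_v=0.
\end{equation}
The second identity involves only Jordan products. It is immediate in an associative algebra, and $a\mapsto L_a$ is a Jordan embedding. Put $\delta_{123}=v_1\circ(v_2v_3)$ and $z_{123}=(v_1,v_2,v_3)$. By \eqref{TD}, the following maps alternate:
$$\psi=T_1z_{234},\qquad\omega=D_1\delta_{234},\qquad G=(\delta_{123},v_4,v_5),\qquad G'=D_1\psi_{2345}.$$

\subsection{Alternating types}

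Let $v_i$ be a basis of $V$, whose dimension we take large. Put $x=\sum\zeta_i\otimes v_i$, $T=\sum\zeta_i\otimes T_{v_i}$, $D=\sum\zeta_i\otimes D_{v_i}$ and $t=x^2$. Then $T1=2x$, $Dx=2t$ and $D1=Tx=0$. The ideal of relations has no alternating types. So $x$ generates the free alternative superalgebra $\mathcal A$, and the multiplicity of $\Lambda^k$ in $A$ is $\dim\mathcal A_k$.

Let $x^{[1]}=x$ and $x^{[k+1]}=[x^{[k]},x]$, with brackets and Jordan products taken in the super sense. By \cite{SZ}, $\mathcal A$ has the basis $t^jx^\epsilon$, $t^j(cx^\epsilon)$, where $j\geq0$, $\epsilon\in\{0,1\}$, and $c$ is one of
\begin{equation}\label{SZ}
x^{[k]}\ \ (k\geq3),\qquad[x^{[k]},t],\ \ x^{[k]}\circ x^{[3]}\ \ (k\geq4,\ k\equiv0,1\bmod4).
\end{equation}
Hence $\dim\mathcal A_k$ is $1,1,1,2$ for $k\leq3$, and is given by the formula for $d_k$ when $k\geq4$.

By \eqref{ops}, $2T_t=DT+TD$, $2D_t=3TT-DD$ and $2E_{t,x}=DTT-TTD$. Since $[D_t,T_t]=0$,
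\begin{equation}\label{rho}
\rho:=[3TT-DD,\ DT+TD]=0.
\end{equation}
The equations $\rho1=0$, $\rho x=0$ and $E_{t,x}t=0$ give
\begin{equation}\label{R}
DDt=3TTt,\qquad DDTt=(6TTT+DTD)t,\qquad DTTt=TTDt.
\end{equation}

\subsection{Hooks}

Expressions of degree $N-1$ in $x$ which are linear in a further vector $v$ correspond to equivariant maps $V\otimes\Lambda^{N-1}\to A$. Let $H_N$ consist of those which vanish on $\Lambda^N$. Its dimension is the multiplicity of $(2,1^{N-2})$ in $A$.

For a word $Y$ in $T,D$, let $Y_{(i)}$ be $(-1)^{i-1}$ times the result of replacing the $i$th letter by $T_v$ or $D_v$, respectively. All the $Y_{(i)}1$ agree on $\Lambda^N$, so $H_N$ is spanned by the elements $\partial_i(Y)1$, where $\partial_i(Y)=Y_{(i)}-Y_{(i+1)}$. Put $U=T_vT+TT_v$, which maps $\mathcal A$ to $H=\bigoplus H_N$. To absorb the signs, {\it we let $T$ and $D$ act on $H$ by the negatives of their natural actions}. By \eqref{TD} and \eqref{zero}, $\partial_i$ then acts on the letters in places $i,i+1$ by
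$$TT\mapsto U,\qquad DD\mapsto-U,\qquad TD,\ DT\mapsto0,$$
and moreover $UT=-TU$.

If $Y=0$ is an identity of length $\ell$, then $\sum_iY_{(i)}=0$ as well. Hence for every letter $X$,
\begin{equation}\label{rule}
\sum_{i=1}^\ell(\ell+1-i)\,\partial_i(XY)=0,\qquad\sum_{i=1}^\ell i\,\partial_i(YX)=0.
\end{equation}
Applied to $T\rho$, $\rho T$, $\rho D$ and $D\rho$, in this order, this gives
\begin{align}
UD(DD-3TT)&=TT(DU-UD),\label{U1}\\
UDTT&=(DDD+DTT-3TTD)U,\label{U2}\\
UDTD&=(2DT+3TD)UD+(3TTT-DDT+DTD+TDD)U,\label{U3}\\
UD(DT+TD)&=(3TTT+DTD)U+2DTUD-3DUDT-TUDD.\label{U4}
\end{align}

\begin{lem}\label{hooks}
The module $H$ is generated under $T$ and $D$ by $y=Ut\in H_4$. For $N\geq5$ there are elements $k_N,k'_N$ which span $H_N$ and satisfy $Dk_N=Tk'_N=0$.
\end{lem}
\begin{proof}
The relation $UT=-TU$ and \eqref{U1}--\eqref{U4} move $U$ to the right of a letter whenever it is followed by three letters. Since $U1=Ux=0$, the first claim follows. We now evaluate the relations degree by degree.

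{\it Degree 5.} Equation \eqref{U4} at $1$ gives $UDt=-3Dy$.

{\it Degree 6.} Equation \eqref{U1} at $x$ gives $UDDt=-TTy$, whereas \eqref{R} gives $UDDt=3TTy$. So both vanish. The first rule in \eqref{rule}, for $X=D$ and the last relation in \eqref{R}, gives $4DUDt+5UTTt-3DDUt=0$. Hence $DDy=0$. Equation \eqref{U3} at $x$ gives $UDTt=(2DT+3TD)y$.

{\it Degree 7.} At $t$, \eqref{U1} gives $TTDy=0$, and then \eqref{U2} gives $UDTTt=0$. By \eqref{R}, $UDDTt=UDTDt$. According to \eqref{U3} and \eqref{U4}, this element equals both $-(5DTD+DDT)y$ and $-(7DTD+3DDT)y$. So $D(DT+TD)y=0$ and $UDTDt=-4DTDy$.

{\it Degree 8.} Now $\rho y=0$ reads $TTDTy=0$. Let $\pi=DDTDy$. At $Tt$, \eqref{U2} and \eqref{U1} give $UDTTTt=\pi$ and $UDDDTt=3\pi$. At $Dt$, \eqref{U3} and \eqref{U4} give $UDTDDt=3\pi$ and $UDDTDt=9\pi$. Applying $UD$ to the middle relation in \eqref{R} yields $3\pi=6\pi+9\pi$, so $\pi=0$.

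Define $k_5=Dy$, $k'_5=Ty$, and
$$k'_{N+1}=Tk_N,\qquad k_{N+1}=Dk'_N+\epsilon_NTk_N,$$
where $\epsilon_N$ is $1$ for odd $N$ and $0$ for even $N$. We have shown that $Dk_N=Tk'_N=0$ for $N=5,6,7$. If this holds for $N,N+1,N+2$, then
$$0=\rho k'_N=-Dk_{N+3},\qquad 0=\rho k_N=3Tk'_{N+3}+\epsilon_{N+1}Dk_{N+3}.$$
So it holds for all $N$, and $k_N,k'_N$ span $H_N$ by induction.
\end{proof}

\begin{lem}\label{ideal}
The sum $I$ of the components of $A$ of types $(1^k)$, $k\geq5$, and $(2,1^j)$, $j\geq4$, is an ideal. The components of the second kind lie in the ideal generated by $G$ and $G'$.
\end{lem}
\begin{proof}
By \eqref{ops} and \eqref{R}, the elements of $\mathcal A$ corresponding to $G$ and $G'$ are nonzero multiples of $(5TTT+DTD)t$ and $DTDt$. For $Y$ of length $5$, the component in $H_6$ of $D_vY1$ is $\frac16\sum(6-i)\partial_i(DY)1$. So the components of $D_vG$ and $D_vG'$ are nonzero multiples of $(DT+3TD)y$ and $TDy$. These span $H_6$, which proves the second claim.

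For the first, we must show that for $j\geq4$, the operators $T_v$ and $D_v$ do not produce the types $(3,1^j)$ and $(2,2,1^{j-1})$ from $(2,1^j)$.

Let $j=4$, and evaluate $G$ and $G'$ at $(v,w,v_3,v_4,v_5)$. Both are killed by $T_v$ and $T_w$, hence by $D_v^2$, and also by $T_vD_v=0$. This excludes $(3,1^4)$. By Lemma~\ref{central}, $[v,w]$ annihilates $G$. By \eqref{ops} and \eqref{zero}, this means $T_vD_wG=D_vD_wG=0$. Also $G'=D_vT_wz_{345}$, and
$$D_vD_wD_vT_w=D_vT_w^2T_v=-D_vT_vT_w^2=0,$$
so $D_vD_wG'=0$. Thus $D$ does not produce $(2,2,1^3)$ from $H_6$, and $T$ does not produce it from $(DT+3TD)y$. It remains to consider $T$ on $DTy$. In three variables the component $y$ is $\delta V$, and $V\circ\delta V=0$. So $T$ does not produce $(2,2,1)$ from $y$. Since $D_vT_w$ and $T_vD_w$ are skew in $v,w$, Remark~\ref{boxes} shows that $D$ does not produce $(2,2,1,1)$ from $Ty$, and then that $T$ does not produce $(2,2,1^3)$ from $DTy$.

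Assume the claim for $H_N$, where $N\geq6$. Then $Dk_N=0$ means that every $D_w$ kills the component $k_N$. On this component $T_vT_w$ is therefore skew in $v,w$ by \eqref{zero}, as is $D_vT_w$. Remark~\ref{boxes} gives the claim for $Tk_N$. The same argument applies to $Dk'_N$, and these two elements span $H_{N+1}$.
\end{proof}

\subsection{The remaining types}

Let $\bar A=A/I$. Every alternating map of degree at least $5$ vanishes in $\bar A$. In particular $[\psi,V]=0$, $(\psi,V,V)=0$ and $\omega\circ V=0$, so $\psi$ is central.

\begin{lem}\label{omega}
In $\bar A$ the values of $\delta$ are nuclear, and the ideal $(\omega)$ is a quotient of $\Lambda^4\oplus E_4$.
\end{lem}
\begin{proof}
Let $h$ range over $\delta_{123}$ and its iterated commutators with generators, and let $b$ be a word obtained by successive multiplications by generators. We show that $(h,v,b)=0$ for $v\in V$, by induction on the total degree. Modulo associators of this kind of smaller degree, the two expressions in \eqref{Kl} give
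$$(h,v,v'b)=-(h,v,bv')=f(h,v,v',b)=-([h,v],v',b).$$
These equalities move the generators one at a time between the third argument and the first. They show that the associator is skew in every two consecutive variables from the fourth on. It alternates in the first four by \eqref{TD}. So it alternates, and vanishes. Now $(\delta,V,\bar A)=0$ gives $f(\delta,V,\bar A,\bar A)=0$, and induction on words as in Lemma~\ref{central} gives $(\delta,\bar A,\bar A)=0$.

Thus $\omega$ is nuclear. It anticommutes with $V$, so $(\omega)=\bar A\omega$, and this ideal contains $[\delta,\bar A]$. Consequently the products $[\delta,a](b,c,d)$ vanish for all $a$ once they vanish for all $a\in V$. By \eqref{nuc} the same is true of $b,c,d$. When all four are in $V$, the product alternates in seven variables, and is zero. Hence $\bar A\omega$ is a module over $\Lambda(V)$, and Remark~\ref{Cartan} applies.
\end{proof}

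For $\lambda$ with at most three rows, its {\bf associate} is obtained by replacing the length $l$ of the first column by $7-l$.

\begin{prop}\label{zerocov}
We have $O(0)\cong\Cov(0)$. Its types are $(k,k,k)$, $(k+1,k,k)$ and $(k+1,k+1,k)$ for $k\geq0$, and their associates. For $k\geq1$, the type $(k,k,k)$ and its associate occur twice; the others occur once. The algebra $\bar A/(\omega)$ has the same nonalternating part.
\end{prop}
\begin{proof}
By the theory of traceless tensors \cite[Chapter V]{We}, $F[X_0]$ is the sum of the $S_\lambda\otimes[\lambda]$, over the $\lambda$ with at most three rows and their associates. Here $[\lambda]$ is the irreducible $\SO_7$-module, which is the same for $\lambda$ and its associate. The functions on $\SO_7/G_2$ are the even functions on the unit sphere of the spin module, and form $\bigoplus_k[k,k,k]$. For $k\geq1$,
$$[k,k,k]\otimes\OO_0=[k+1,k,k]\oplus[k,k,k]\oplus[k,k,k-1].$$
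Frobenius reciprocity gives the stated list for $\Cov(0)$. Since $O(0)$ maps onto $\Cov(0)$, only upper bounds are needed.

In both $O(0)$ and $\bar A/(\omega)$, the traces $\delta$ and $\psi$ are central. We let $\delta,\psi,z$ also denote the spans of their values. By \eqref{zero}, $(T_1T_2+D_1D_2)(v_3v_4)$ alternates, so the first relation in \eqref{R} gives $[V,z]\subseteq\delta V$. Hence both algebras are spanned by $1,V,V^2,z$ over $F[\delta,\psi]$. The equation $UDt=-3Dy$ and the last relation in \eqref{R} put the two components of $\psi V$ in $\delta V^2$. Applying $D,D,T$ in turn, we get $\psi V^2\subseteq\delta z$, $\psi z\subseteq\delta^2V$ and $\psi^2=0$. So both algebras are spanned by $1,\psi,V,V^2,z$ over $F[\delta]$. Since $\delta^2$ has no alternating type, the multiplicities of $\Lambda^0,\dots,\Lambda^7$ are at most $1,1,1,2,2,1,1,1$, and the higher ones are zero, as required.

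The ideal $K(0)$ contains $\omega,G,G'$. By Lemma~\ref{ideal}, the nonalternating part of $O(0)$ is thus a quotient of that of $\bar A/(\omega)$, where we now work. We have $S^2\Lambda^3=S_{(2,2,2)}\oplus S_{(2,1^4)}$, and the second type vanishes. So the values of $\delta$ satisfy the Pl\"ucker relations, and $\delta^k$ is a quotient of $S_{(k,k,k)}$. For $k\geq1$, the highest weight vectors of $S_{(k,k,k)}\otimes\Lambda^j$ are those of $\Lambda^3\otimes\Lambda^j$ multiplied by $\delta_{123}^{k-1}$.

For $j\leq4$, the types in $\Lambda^3\otimes\Lambda^j$ with five or more rows are types of $I$, except for $(2,2,1^3)$ in $\delta\psi$. The highest weight vector of the latter is obtained by applying $T_1D_2$ to the alternation of $\psi_{1234}v_5$, so it vanishes as well. By Pieri's rule, the remaining nonalternating types of $\delta^k$, $\delta^k\psi$, $\delta^kV$, $\delta^kV^2$ and $\delta^kz$ are exactly those in the list.
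\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main} for $r=0$]
Subtracting the alternating multiplicities of Proposition~\ref{zerocov} from $\dim\mathcal A_k$ gives those of $K(0)$. By the same proposition and Lemmas~\ref{hooks}, \ref{ideal} and \ref{omega}, the nonalternating part of $K(0)$ is a quotient of $E_4\oplus\bigoplus_{j\geq4}2S_{(2,1^j)}$. For $n=4$ this bounds $\dim K(0)$ by $16$, so all of $E_4$ occurs by Lemma~\ref{sixteen}.

It remains to show that $(2,1^j)$ occurs twice in $A$ for $j\geq4$. We have seen that $(3,1^{j-1})$ does not occur. So the multiplicity is the dimension of the space of elements which are quadratic in one generator $v$ and alternate in $j$ others, $v_1,\dots,v_j$.

In the superalgebra $\mathcal S$ of \eqref{model}, put $e=e_1-e_2$ and $x=\ba+\bb$, and let $\mathcal X$ be the subalgebra generated by $x$. Substitute $v=e$ and $v_i=\zeta_i\otimes x$, so that $v^2=1$ and $v\circ v_i=v_i\circ v_l=0$. A polynomial of the above kind which vanishes in $A$ is a sum of terms containing $v^2$, $v\circ v_i$ or $v_i\circ v_l$. Its value therefore lies in $\zeta_1\cdots\zeta_j\otimes\mathcal X_j$. Considering the polynomials $v\,h(v_1,\dots,v_j)\,v$ with $h$ alternating, we see that the multiplicity is at least
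$$\dim(\mathcal X_j+e\mathcal X_je)-\dim\mathcal X_j.$$

Put $t=x^2$, $z=[t,x]$, $\theta=\xi+\xi'$ and $\mu=\xi\xi'$. From \eqref{model} we compute that $zx+xz=0$ and
\begin{align*}
t^i&=\tau^i+i\tau^{i-1}(\xi\bb+\xi'\ba)+\tfrac12i^2\tau^{i-1}\mu e,\\
t^ix&=\tau^ix+i\tau^i(\xi e_2+\xi'e_1)+(i+\tfrac12i^2)\tau^{i-1}\mu(\ba-\bb),\\
t^iz&=\tau^{i+1}\theta+(i+3)\tau^i\mu(\ba-\bb),\\
t^i(zx)&=\tau^{i+1}\theta x+(i+3)\tau^{i+1}\mu e.
\end{align*}
Thus $x^{[4]}=0$, and by \eqref{SZ} these elements span $\mathcal X$. Two of them have degree $j$. Their diagonal and off-diagonal parts are four independent elements of $\mathcal X_j+e\mathcal X_je$. So the multiplicity is $2$.
\end{proof}

\end{document}
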